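\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hO}{\hat\Omega}
\newcommand{\hP}{\hat{\mathcal{P}}}

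\begin{document}

\title{Polynomiality of the Topological Deformations\\ Associated with Generalized Frobenius Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Liu, Qu and Zhang that the topological deformation of the Principal Hierarchy of a semisimple generalized Frobenius manifold with non-flat unity has a polynomial bihamiltonian structure whose central invariants all equal $\frac1{24}$. Polynomiality holds near every semisimple point, even where canonical coordinates coincide, and it includes the flows and the tau structure. We write the solution of the loop equation as a sum over stable graphs. By inserting weights in this sum we obtain an explicit tau-symmetric bihamiltonian deformation with any prescribed constant central invariants, and we show that up to Miura type transformations there are no other tau-symmetric bihamiltonian deformations.

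\medskip
\noindent\textbf{Keywords:} Generalized Frobenius manifold; Loop equation; Bihamiltonian structure; Central invariants; Tau structure
\end{abstract}

\section{Introduction}

Dubrovin introduced Frobenius manifolds \cite{Du} to describe geometrically the genus zero part of a 2D topological field theory. Each of them carries a bihamiltonian hierarchy of hydrodynamic type, the Principal Hierarchy. In the semisimple case Dubrovin and Zhang \cite{DZ} deformed this hierarchy by a quasi-Miura transformation determined by the loop equation. The transformation is rational in the derivatives of the unknown functions, so it is not evident that the resulting topological deformation can be written in terms of differential polynomials. This was proved for the flows, the tau structure and the first Hamiltonian structure by Buryak, Posthuma and Shadrin \cite{BPS1,BPS2}, and for the second Hamiltonian structure by Liu, Wang and Zhang \cite{LWZ}.

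Liu, Qu and Zhang \cite{LQZ} extended the construction to generalized Frobenius manifolds, which satisfy Dubrovin's axioms except for the flatness of the unity. They defined the Principal Hierarchy, its tau structure and its Virasoro symmetries, and derived the loop equation. In the semisimple case this equation has a unique solution \cite{LQWZ}, and hence there is a topological deformation. In two examples it has been identified with extensions of the $q$-deformed KdV and Ablowitz--Ladik hierarchies \cite{LQWZ,LWZAL}. The arguments used for flat unity do not apply directly, and it was conjectured in \cite[Sect.\,12]{LQZ} that the deformed bihamiltonian structure is always polynomial, with all central invariants equal to $\frac1{24}$. The conjecture is restated in \cite{LQZ2}, and further evidence for it was given recently in \cite{LQWu}.

In this paper we prove the conjecture and determine all tau-symmetric bihamiltonian deformations. Let $M$ be an $n$-dimensional generalized Frobenius manifold, considered near any point at which its Frobenius algebra is semisimple. Our results are the following.
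\begin{enumerate}
\item The solution of the loop equation of $M$ is an explicit sum over stable graphs (Theorem~\ref{thm:graph}).
\item The flows, the tau structure and both Hamiltonian operators of the topological deformation are differential polynomials with holomorphic coefficients, and all central invariants equal $\frac1{24}$ (Theorem~\ref{thm:main}).
\item For every $\bfm\in\bbC^n$, a weighted graph sum gives a polynomial tau-symmetric bihamiltonian deformation with central invariants $m_i/24$ (Theorem~\ref{thm:m}). Where the canonical coordinates are distinct, every tau-symmetric bihamiltonian deformation is equivalent to exactly one of these (Theorem~\ref{thm:class}).
\end{enumerate}
No genericity or irreducibility is assumed. The constructions also work when the unity is not homogeneous and the grading operator is not diagonalizable.

We use the flat unity theorems of \cite{BPS1,LWZ} and do not reprove them. The idea of passing to flat unity by a generalized Legendre transformation \cite{SS} is due to Liu, Qu and Zhang \cite{LQZ2}. They showed that topological deformations are then related by a linear reciprocal transformation (see \cite{Ya} for flat unity), and they based the conjecture for generic $M$ on this fact. It is also known that linear reciprocal transformations preserve bihamiltonian structures and central invariants \cite{LWZ3}. Propositions~\ref{prop:inv} and \ref{prop:transfer} are the versions of these results that we need, and we prove them directly. To them we add two arguments. The first gives polynomiality of the two-point functions of all Legendre flows. The second shows that the obstructions to polynomiality are universal algebraic functions, which allows us to treat manifolds and points where no such transformation exists.

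For flat unity, the constancy of the central invariants of a tau-symmetric deformation goes back to Zhang \cite{Zh}. The converse was proved by cohomological methods, under an irreducibility assumption, by Dubrovin, Liu and Zhang \cite{DLZ2}. Our graph sum is that of Givental \cite{Gi1}. To treat its weighted version we repeat the $i$-th canonical coordinate $m_i$ times and restrict to the fixed locus of the resulting symmetry group, in the spirit of the reductions of \cite{LRZ,LZZ}. As far as we know, the resulting formula for arbitrary constant central invariants is new even for flat unity.

The plan of the paper is the following. In Sect.\,2 we introduce jet coordinates that do not depend on the unity. In Sect.\,3 we solve the loop equation, and in Sect.\,4 we prove the conjecture. Sect.\,5 treats arbitrary constant central invariants. Sect.\,6 contains two examples and Sect.\,7 some final remarks.

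\section{Semisimple generalized Frobenius manifolds}

We work in the holomorphic category, and repeated Greek indices are summed. Near a point $u^0\in M$ with semisimple Frobenius algebra there are canonical coordinates $u_1,\dots,u_n$. In them the fields $\p_i=\p/\p u_i$ are the idempotents, and
\[
e=\sum_i\p_i,\qquad E=\sum_i u_i\p_i,\qquad \eta=\sum_i\psi_i^2\,du_i^2 .
\]
We do not assume that the values $u_i^0$ are distinct. The rotation coefficients $\gamma_{ij}=\p_j\psi_i/\psi_j$ $(i\ne j)$ form a symmetric matrix $\Gamma$ with zero diagonal, and
\begin{equation}\label{DE}
\p_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}\quad(i,j,k\ \text{distinct}),\qquad e(\Gamma)=0,\qquad E(\Gamma)=-\Gamma ,
\end{equation}
see \cite[Sect.\,2]{LQWZ}. We shall use only these properties. Let $\cO$ be either the ring of holomorphic functions on a small polydisc centered at $u^0$, or the ring $\bbC[[u-u^0]]$.

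\begin{defn}
Let $\Gamma$ be a symmetric matrix over $\cO$ with zero diagonal that satisfies \eqref{DE}. A \emph{Legendre field} is a vector $B\in\cO^n$ with $\p_jB_i=\gamma_{ij}B_j$ for $i\neq j$. It is \emph{invertible} if all $B_i$ are units of $\cO$. An \emph{Egorov datum} is a pair $(\Gamma,\psi)$ in which $\psi$ is an invertible Legendre field.
\end{defn}

Put $U=\operatorname{diag}(u_1,\dots,u_n)$, $V=[\Gamma,U]$ and $\langle B,C\rangle=\sum_iB_iC_i$, and let $E_j$ be the $j$-th diagonal matrix unit. The operators $\nabla_j=\p_j-[\Gamma,E_j]$ commute with each other and with $V$. In the orthonormal frame $\psi_i^{-1}\p_i$, the connection $\nabla$ is the Levi-Civita connection of $\eta$, the matrix $E_j$ is the multiplication by $\p_j$, the vector $\psi$ is the unity, and $V$ is the grading operator $\mu$.

Write $B'=e(B)$ and $B^{[k]}=e^k(B)$, where $e$ acts on the components. A field $B$ is Legendre if and only if
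\begin{equation}\label{Leg}
\nabla_jB=E_jB',\qquad j=1,\dots,n .
\end{equation}
In this case $B'$ and $E(B)=UB'+VB$ are Legendre as well. Fix a basis $b_1,\dots,b_n$ of flat fields. As in \cite{LQZ}, there are Legendre fields $\xi_{\al,p}$, $p\ge0$, with $\xi_{\al,0}=b_\al$ and $\xi_{\al,p+1}'=\xi_{\al,p}$. For Legendre fields $B,C$ define $\Omega(B,C)$, up to a constant that will play no role, by
\[
\p_j\Omega(B,C)=B_jC_j .
\]
The functions $v_\al=\Omega(\psi,b_\al)$ are flat coordinates. We raise their indices with $\eta_{\al\beta}=\langle b_\al,b_\beta\rangle$.

Let $\cA=\cO[u_i^{(s)}\mid s\ge1]$ be the ring of differential polynomials, graded by $\deg u_i^{(s)}=s$, and let $\cJ=\cA[u_{1,x}^{-1},\dots,u_{n,x}^{-1}]$. A Legendre field $B$ defines a flow, that is, a derivation $D_B$ of $\cJ$ commuting with $\p_x$, by
\[
D_Bu_i=\frac{B_i}{\psi_i}\,u_{i,x}.
\]
We have $D_\psi=\p_x$, and $D_A\Omega(B,C)=\sum_iA_iB_iC_iu_{i,x}/\psi_i$ is symmetric in $A,B,C$. It follows that the flows commute.

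For a generalized Frobenius manifold, the Principal Hierarchy of \cite{LQZ} consists of the flows $\p/\p t^I=D_{\xi_I}$, $I\in\mathcal I$. The Legendre fields $\xi_I$ comprise the $\xi_{\al,p}$ and a sequence $\xi_{0,p}$, $p\in\mathbb Z$, with $\xi_{0,0}=\psi$. The tau structure is $\Omega_{I,J}=\Omega(\xi_I,\xi_J)$. In the orthonormal frame the Hamiltonian operators act on gradients by
\begin{equation}\label{P12}
\cP_1=\nabla_x,\qquad \cP_2=U\nabla_x+U_x\bigl(V+\tfrac12\bigr),\qquad\text{where }\ \nabla_x=\p_x-[\Gamma,U_x].
\end{equation}
We use \eqref{P12} for every Egorov datum, and regard $\cP_a$ as matrix operators in the flat coordinates. The gradient of $\Omega(\psi,C)$ is $C$, and $\nabla_xC=U_xC'$. Therefore
\begin{equation}\label{char0}
\cP_a\frac{\delta\Omega(\psi,C)}{\delta v}=D_{C_a}v,\qquad C_1=C',\quad C_2=E(C)+\tfrac12C .
\end{equation}
Note that $C_1$ and $C_2$ do not depend on $\psi$.

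\begin{lem}\label{lem:complete}
Let $\mathcal N\subset\cJ$ be an $\cO$-submodule and let $T_0,\dots,T_N$ be row vectors over $\cJ$. If $\sum_kT_kB^{[k]}\in\mathcal N$ for all $B=\xi_{\al,p}$, then the entries of all $T_k$ lie in $\mathcal N$. The values of $B^{[0]},\dots,B^{[N]}$ at a point can be prescribed arbitrarily by a linear combination of the $\xi_{\al,p}$. In the formal case there is a unique Legendre field with prescribed values $B^{[k]}(u^0)$ for all $k\geq0$.
\end{lem}

\begin{proof}
The matrix $(\xi^{[k]}_{\al,p})_{k,p\le N}$ is block triangular, with the invertible diagonal blocks $(b_1,\dots,b_n)$. This proves the first two assertions. If we normalize $\xi_{\al,p}(u^0)=0$ for $p\geq1$, then $\xi_{\al,p}$ vanishes to order $p$ at $u^0$, so infinite linear combinations make sense formally. Uniqueness follows from \eqref{Leg}.
\end{proof}

Define vectors $Q_k\in\cJ^n$ by
\begin{equation}\label{Qdef}
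Q_0=0,\qquad U_xQ_{k+1}=\nabla_xQ_k+\psi^{[k]} .
\end{equation}
They have degree $-1$. We have $Q_{1,i}=\psi_i/u_{i,x}$, and for $k\ge2$ the component $Q_{k,i}$ equals $-\psi_iu_i^{(k)}/u_{i,x}^{k+1}$ plus terms of lower order. Thus the $Q_{k,i}$, $k\geq1$, are jet coordinates, and $\cJ=\cO[Q_{1,i}^{\pm1},Q_{2,i},\dots]$.

\begin{lem}\label{lem:Q}
For every Legendre field $B$ we have, with $U_B=D_BU$,
\[
D_Bu_i=\frac{B_i}{Q_{1,i}},\qquad D_BQ_k=[\Gamma,U_B]Q_k+U_BQ_{k+1}-B^{[k]} .
\]
\end{lem}

\begin{proof}
The first formula is clear. Put $\nabla_B=D_B-[\Gamma,U_B]$ and $Z_B^k=\nabla_BQ_k+B^{[k]}-U_BQ_{k+1}$. Then $Z_B^0=0$, and $Z_\psi^k=0$ for all $k$. The relations $[\nabla_x,\nabla_B]=0$, $[\nabla_x,U_B]=[\nabla_B,U_x]$ and \eqref{Leg} give
\[
\nabla_xZ_B^k-\nabla_BZ_\psi^k=U_xZ_B^{k+1}-U_BZ_\psi^{k+1}.
\]
Hence $Z_B^k=0$ by induction on $k$.
\end{proof}

These formulae do not contain $\psi$. \emph{From now on we identify the rings $\cJ$ of all Egorov data with the same $\Gamma$ by means of the coordinates $Q_{k,i}$.} The flows $D_B$ are then independent of $\psi$. So is $\cA$, because it is the smallest subring that contains $\cO$ and is stable under all $D_B$. A choice of $\psi$ only specifies which flow is called $\p_x$.

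We call a holomorphic Egorov datum \emph{regular} if the $u_i$ are distinct, $V$ is diagonalizable, and there is an invertible flat field $b$ with $Vb=\kappa b$ for a constant $\kappa$. In this case $(\Gamma,b)$ is a usual Frobenius manifold with flat unity, of charge $-2\kappa$ \cite[Lecture 3]{Du}.

Let $X$ be the irreducible affine variety whose points consist of distinct numbers $u_i$, a skew-symmetric matrix $V$, a basis $(b_\al)$ of $\bbC^n$, a vector $\psi$ with nonzero components, and finitely many further vectors $\psi^{[k]},B^{[k]},C^{[k]}$. A \emph{universal expression} is a polynomial in $u_{i,x}^{\pm1}$ and the higher jet variables whose coefficients are regular functions on such an $X$. Given an Egorov datum and Legendre fields $B,C$, it takes a value in $\cJ[(u_i-u_j)^{-1}]$. By \eqref{Leg} and the equations
\begin{equation}\label{iso}
\p_jV=[[\Gamma,E_j],V],\qquad \gamma_{ij}=V_{ij}/(u_j-u_i),
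\end{equation}
universal expressions are stable under $\p_x$, $D_B$, $D_C$ and the derivatives $\p/\p v^{\al,s}$, where $v^{\al,s}=\p_x^sv^\al$.

\begin{lem}\label{lem:univ}
A universal expression that vanishes for all regular data and all $B,C$ vanishes for all Egorov data, holomorphic or formal.
\end{lem}

\begin{proof}
It suffices to show that its coefficients vanish on a Zariski dense subset of $X$. Take a point at which $V$ has simple eigenvalues and nonzero off-diagonal entries. The system \eqref{iso} is completely integrable and equivalent to \eqref{DE} \cite[Lecture 3]{Du}. Together with Lemma~\ref{lem:complete}, this shows that the point is realized at some $u^0$ by a holomorphic datum and Legendre fields $B,C$.

Let $b\neq0$ be a flat eigenvector of $V$. If some $b_i$ vanished identically, then $\gamma_{ij}b_j=\p_jb_i=0$ would give $b=0$. So the datum is regular on a dense open subset of a neighborhood of $u^0$. The coefficients vanish there, and by continuity they vanish at $u^0$.
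\end{proof}

We shall need Givental's series $R(z)=1+R_1z+R_2z^2+\cdots$ also at points where canonical coordinates coincide (cf.\ \cite{CDG}). It is subject to the equations
\begin{gather}
R(-z)^TR(z)=1,\qquad [R_{k+1},U]=\bigl(k+[R_1,U]\bigr)R_k\quad(k\ge0),\label{Ralg}\\
\p_jR=[R_1,E_j]R+z^{-1}[E_j,R].\label{Rdiff}
\end{gather}

\begin{lem}\label{lem:R}
\textup{(a)} For every Egorov datum there is a unique solution of \eqref{Ralg}, \eqref{Rdiff} over $\cO$ such that $R_1-\Gamma$ is diagonal. The entries of $R_k$ are universal expressions.

\textup{(b)} Let $u^0$ be arbitrary, and let $R^0(z)$ satisfy \eqref{Ralg} at $u^0$. Then \eqref{Rdiff} has a unique formal solution with initial value $R^0$. It satisfies \eqref{Ralg}, and the off-diagonal part of $R_1$ satisfies \eqref{DE}.
\end{lem}

\begin{proof}
(a) The recursion in \eqref{Ralg} determines the entries of $R_k$ as polynomials in $V_{ij}$ and $(u_i-u_j)^{-1}$. The other equations are classical when the $u_i$ are distinct \cite{Du,Gi1}, so they hold in general by Lemma~\ref{lem:univ}. They imply
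\[
(R_{k+1})_{il}=(\nabla_iR_k)_{il}\quad(i\ne l),\qquad (k+1)(R_{k+1})_{ii}=-\sum_{l\ne i}V_{il}(R_{k+1})_{li}.
\]
By induction all entries lie in $\cO$.

(b) Regard \eqref{Rdiff} as a family of derivations of the polynomial ring in the entries of the $R_k$, and put $A_j=[R_1,E_j]+z^{-1}E_j$. Then $[\p_i,\p_j]R=F_{ij}R$, where $F_{ij}=\p_iA_j-\p_jA_i-[A_i,A_j]$ does not depend on $z$. Setting $z=0$ gives $F_{ij}=0$, so the formal solution exists and is unique. The series $N=R(-z)^TR(z)-1$ and $Z=(z\p_z+E)R$ satisfy the homogeneous linear equations
\begin{align*}
\p_jN&=R(-z)^T[N_1,E_j]R(z)+z^{-1}[E_j,N],\\
\p_jZ&=[Z_1,E_j]R+[R_1,E_j]Z+z^{-1}[E_j,Z].
\end{align*}
The relations \eqref{Ralg} say exactly that $N=Z=0$, so they propagate from $u^0$. The coefficients of $z$ in \eqref{Rdiff}, $N$ and $Z$ now give \eqref{DE} and the symmetry of $R_1$.
\end{proof}

\section{The loop equation and its solution}

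We first recall the loop equation for a holomorphic datum. Put $W=(U-\lm)^{-1}$. Let $\phi_1,\dots,\phi_n$ be a basis of solutions of the Gauss--Manin equations. These are Legendre fields depending on $\lm$, and
\begin{equation}\label{GM}
\phi_\al'=-\p_\lm\phi_\al=-W\bigl(V+\tfrac12\bigr)\phi_\al,\qquad G^{\al\beta}\phi_\al\phi_\beta^T=W,
\end{equation}
where $(G^{\al\beta})$ is the constant Gram matrix. The periods are $p_\al=\Omega(\psi,\phi_\al)$. The loop equation \cite[Theorem 10.5]{LQZ} for $\Delta\cF=\sum_{g\ge1}\ve^{2g-2}\cF_g$ reads
\begin{equation}\label{loop}
K\Delta\cF=\frac{\ve^2}2G^{\al\beta}\Bigl(D_{\phi'_\al}D_{\phi'_\beta}\Delta\cF+(D_{\phi'_\al}\Delta\cF)(D_{\phi'_\beta}\Delta\cF)\Bigr)+\cS .
\end{equation}
Here $K$ is the derivation given in flat components by
\begin{equation}\label{K}
Kv^{(s)}=\p_x^s\frac1{E-\lm e}+s\,\p_x^sY-\sum_{k=1}^s\binom sk G^{\al\beta}\bigl(\p_x^{k-1}\p_\lm p_\beta\bigr)\,\p_x^{s+1-k}\phi_\al ,
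\end{equation}
with $Y=G^{\al\beta}\bigl(e(p_\beta)+\p_\lm p_\beta\bigr)\phi_\al$, and
\begin{equation}\label{S}
\cS=-\frac1{16}\sum_i\frac1{(u_i-\lm)^2}+\frac12\sum_i\frac{(R_1)_{ii}}{u_i-\lm}.
\end{equation}

In \cite{LQZ} the last term is written as $\frac12G^{\al\beta}\p_\lm p_\al*\p_\lm p_\beta-\frac1{4\lm^2}\operatorname{tr}(\frac14-\mu^2)$. To see that this equals $\cS$, note that by \eqref{GM} its derivative along $\p_j$ is
\[
\tfrac12G^{\al\beta}\phi'_{\al,j}\phi'_{\beta,j}=\frac1{8(u_j-\lm)^3}+\frac12\sum_k\frac{V_{jk}^2}{(u_j-\lm)^2(u_k-\lm)} .
\]
This is $\p_j\cS$, because $(R_1)_{jj}=\sum_k\gamma_{jk}^2(u_j-u_k)$, $e(R_1)=0$ and $\p_j(R_1)_{ii}=\gamma_{ij}^2$ for $i\ne j$. So the difference depends only on $\lm$. Since the loop equation has a solution \cite{LQWZ}, the term in question equals $K\cF_1$. The difference is therefore rational in $\lm$, vanishes at infinity, and has poles only at the variable points $u_i$. Hence it is zero.

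We take \eqref{loop}--\eqref{S} as the loop equation of an arbitrary holomorphic Egorov datum. The next statement is proved in \cite{LQZ2} for quasi-homogeneous Legendre fields.

\begin{prop}\label{prop:inv}
The loop equation does not depend on $\psi$.
\end{prop}

\begin{proof}
Only $K$ has to be considered. For a Legendre field $B$ put
\[
Y_B=G^{\al\beta}\bigl(\langle B,\phi_\beta\rangle-\Omega(B,\phi_\beta')\bigr)\phi_\al .
\]
We have $\p_j\bigl(\langle B,\phi_\beta\rangle-\Omega(B,\phi'_\beta)\bigr)=B'_j\phi_{\beta,j}$. By \eqref{GM}, $Y_B$ is therefore a Legendre field, and
\[
Y_B'=WB'+G^{\al\beta}\bigl(\langle B,\phi_\beta\rangle-\Omega(B,\phi_\beta')\bigr)\phi'_\al .
\]
The derivation $\cK_B=D_{Y_B'}+G^{\al\beta}\Omega(B,\phi'_\beta)D_{\phi'_\al}$ depends neither on $\psi$ nor on the constants in $\Omega$. Take $\Omega(\psi,\phi_\beta')=-\p_\lm p_\beta$, so that $Y_\psi=Y$. Applying Pascal's rule to \eqref{K}, we obtain
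\begin{equation}\label{Kchar}
Ku_i=(u_i-\lm)^{-1},\qquad [K,D_\psi]=\cK_\psi .
\end{equation}
These equations determine $K$. It thus suffices to show that $\Delta_B=[K,D_B]-\cK_B$ vanishes for every $B$, since $K$ then satisfies \eqref{Kchar} for every other choice of $\psi$.

The flows commute, so
\[
[\Delta_B,\p_x]=[\cK_\psi,D_B]-[\cK_B,\p_x]=G^{\al\beta}\bigl(\p_x\Omega(B,\phi'_\beta)-D_B\Omega(\psi,\phi'_\beta)\bigr)D_{\phi'_\al}=0 .
\]
Next put $y_i=1/Q_{1,i}$. From \eqref{Leg} and \eqref{GM} we get
\[
KB=WB'+[\Gamma,W]B=WB'-WVWB,\qquad \cK_Bu_i=y_i\bigl(WB'-W(V+\tfrac12)WB\bigr)_i .
\]
Consequently
\[
\Delta_Bu_i=B_i\Bigl(Ky_i+\frac{3y_i}{2(u_i-\lm)^2}\Bigr).
\]
The factor in parentheses does not depend on $B$, and it is zero because $\Delta_\psi=0$. So $\Delta_B$ annihilates the $u_i$ and commutes with $\p_x$, which gives $\Delta_B=0$.
\end{proof}

We now define the graph sums, for any Egorov datum. Introduce vectors $q_k$ and matrices $\cE_{ab}$ by
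\[
\sum_{k\ge1}q_kz^k=R(z)^{-1}\sum_{k\ge1}Q_kz^k,\qquad
\sum_{a,b\ge0}\cE_{ab}z_1^az_2^b=\frac{1-R(z_1)^{-1}\bigl(R(z_2)^{-1}\bigr)^T}{z_1+z_2}.
\]
Let $\langle\tau_{a_1}\cdots\tau_{a_r}\rangle_h$ be the intersection numbers of cotangent line classes on $\overline{\mathcal M}_{h,r}$. For $2h-2+r>0$ consider the finite sum
\[
T^i_h(a_1,\dots,a_r)=\sum_{l\ge0}\frac{(-1)^l}{l!}\sum_{k_1,\dots,k_l\ge2}\langle\tau_{a_1}\cdots\tau_{a_r}\tau_{k_1}\cdots\tau_{k_l}\rangle_h\,\frac{q_{k_1,i}\cdots q_{k_l,i}}{q_{1,i}^{\,2h-2+r+l}} .
\]
For $\bfm=(m_1,\dots,m_n)\in\bbC^n$ we put $\Delta\cF^{\bfm}=\sum_{g\ge1}\ve^{2g-2}\cF_g^{\bfm}$, where
\begin{align}
\cF_1^{\bfm}&=\sum_i\frac{m_i}{24}\log\frac{u_{i,x}}{\psi_i}+\log\tau_I,\qquad d\log\tau_I=\frac12\sum_i(R_1)_{ii}\,du_i,\label{F1}\\
\cF_g^{\bfm}&=\sum_{\mathsf G}\frac1{|\operatorname{Aut}\mathsf G|}\sum_{i,a}\ \prod_{\mathsf v}m_{i(\mathsf v)}^{h(\mathsf v)}\,T^{i(\mathsf v)}_{h(\mathsf v)}(a_{\mathsf v})\prod_{\{f,f'\}}\bigl(\cE_{a(f)a(f')}\bigr)_{i(f)i(f')},\qquad g\ge2.\label{Fg}
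\end{align}
Here $\mathsf G$ runs over the connected stable graphs of genus $g$ without legs, and $h(\mathsf v)$ is the genus of the vertex $\mathsf v$. The map $i$ assigns an index in $\{1,\dots,n\}$ to each vertex, and $a$ assigns a nonnegative integer to each half-edge. The list $a_{\mathsf v}$ consists of the integers at $\mathsf v$, the last product is over the edges, and $i(f)$ is the index of the vertex carrying $f$.

Since $u_{i,x}/\psi_i=1/Q_{1,i}$, the series $\Delta\cF^{\bfm}$ does not depend on $\psi$. By Lemma~\ref{lem:R}, for $g\geq2$ the function $\cF_g^{\bfm}$ lies in $\cJ$ and is a universal expression, and so are the first derivatives of $\cF_1^{\bfm}$. The degree of $\cF_g^{\bfm}$ is $2g-2$. We write $\one=(1,\dots,1)$.

\begin{thm}\label{thm:graph}
For every holomorphic Egorov datum, $\Delta\cF^{\one}$ solves the loop equation. In particular, for a semisimple generalized Frobenius manifold it is the solution of \cite{LQWZ}, which is unique up to additive constants.
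\end{thm}

\begin{proof}
Consider first a Frobenius manifold with flat unity and distinct canonical coordinates. Dubrovin and Zhang \cite{DZ} proved that the solution of its loop equation gives the genus expansion of Givental's descendant potential \cite{Gi1,Gi2}, and that its genus one term is $\cF_1^{\one}$. For $g\ge2$ Givental's formula, with the conventions of \cite{PPZ} for $R$, is the sum \eqref{Fg} with $\bfm=\one$, evaluated at
\[
Q_k=-\sum_{p\geq k}\tilde t^{\al,p}\,\xi_{\al,p-k}(v(\mathbf t)).
\]
Here $\tilde t^{\al,p}$ are the dilaton shifted times and $v(\mathbf t)$ is determined by the equation $Q_0=0$. Differentiation in $x=t^{1,0}$ shows that these vectors satisfy \eqref{Qdef}. The jets of $v(\mathbf t)$ are independent functions of $\mathbf t$, so the theorem holds in this case.

By Proposition~\ref{prop:inv} the theorem then holds for all regular data. The operators in \eqref{loop} involve the $\phi_\al$ only through the matrices $G^{\al\beta}\phi_\al^{[k]}(\phi_\beta^{[l]})^T$; for $K$ this follows from \eqref{Kchar}. By \eqref{GM} these matrices are polynomials in $V$ and $W$. Hence the coefficients of the expansion of \eqref{loop} in $\ve$ and $\lm^{-1}$ are universal expressions, and Lemma~\ref{lem:univ} applies.
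\end{proof}

\section{Polynomiality of the topological deformation}

Fix $\Delta\cF=\Delta\cF^{\bfm}$ and put
\[
\hO(B,C)=\Omega(B,C)+\ve^2D_BD_C\Delta\cF,\qquad w_\al=\hO(\psi,b_\al).
\]
The expression $D_A\hO(B,C)$ is symmetric in $A,B,C$. For $\bfm=\one$ the map $v\mapsto w$ is the quasi-Miura transformation that defines the topological deformation. Let $\Phi$ be the automorphism of $\cJ[[\ve]]$ that substitutes $w$ for $v$ by Taylor's formula. The ring of differential polynomials in $w$ is
\[
\cB=\Phi\bigl(\cA[[\ve]]\bigr)\subset\cJ[[\ve]].
\]
The deformed Hamiltonian operators are
\[
\hP_a=L\cP_aL^\dagger,\qquad L^\al_\beta=\sum_s\frac{\p w^\al}{\p v^{\beta,s}}\p_x^s .
\]
Since $\hO(\psi,C)-\Omega(\psi,C)$ is a total $x$-derivative, \eqref{char0} gives
\begin{equation}\label{char}
\hP_a\frac{\delta\hO(\psi,C)}{\delta w}=D_{C_a}w .
\end{equation}

\begin{defn}
We say that $\Delta\cF$ is \emph{polynomial for $\psi$} if $\cB$ contains the coefficients of $\hP_1$ and $\hP_2$, and contains $\hO(B,C)$ for all Legendre fields $B,C$.
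\end{defn}

In this case the flows $D_Bw_\al=\p_x\hO(B,b_\al)$ are polynomial too.

\begin{prop}\label{prop:transfer}
If $\Delta\cF$ is polynomial for $\psi$, then it is polynomial for every invertible Legendre field $\bar\psi$, and the two rings $\cB$ coincide.
\end{prop}

\begin{proof}
We mark the objects attached to $\bar\psi$ with a bar, and write $\p=D_\psi$, $\bar\p=D_{\bar\psi}$. The series $\hO(B,C)$ are the same for both choices.

\emph{Step 1: $\bar\cB=\cB$.} The ring $\cB$ is stable under $\bar\p$, because $\bar\p w_\al=\p\hO(\bar\psi,b_\al)\in\cB$. It contains $\bar w_\al=\hO(\bar\psi,b_\al)$, and by Taylor's formula it contains $f(\bar w)$ for every function $f(\bar v)\in\cO$. Hence $\bar\cB\subset\cB$. Both rings are $\ve$-adically complete and reduce to $\cA$ modulo $\ve$, and $\cB\cap\ve\cJ[[\ve]]=\ve\cB$. Successive approximation gives $\bar\cB=\cB$. This proves the assertion about $\hO(B,C)$.

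\emph{Step 2: comparison of variational derivatives.} Consider $1$-forms $\sum f_{\al,s}\,\delta w^{\al,s}$ with $f_{\al,s}\in\cB$ tending $\ve$-adically to zero. By Step 1, the $\bar\p^s\delta\bar w^\al$ are another basis of this module. The derivations $\p,\bar\p$ act on forms and commute with $\delta$. Integration by parts writes every form uniquely as $f_\al\,\delta w^\al+\p\beta$, and $\p$ is injective on forms. The same is true for $\bar w$ and $\bar\p$.

For a Legendre field $C$ let $\vartheta$ and $\bar\vartheta$ be the variational derivatives defined by
\[
\delta\hO(\psi,C)=\vartheta_\al\,\delta w^\al+\p\beta,\qquad \delta\hO(\bar\psi,C)=\bar\vartheta_\al\,\delta\bar w^\al+\bar\p\bar\beta .
\]
Call an element of $\cB$ depending on $C$ \emph{linear} if it has the form $\sum_sa^\al_s\,\bar\p^s\bar\vartheta_\al$, where the $a_s^\al\in\cB$ are independent of $C$ and tend to zero. We claim that $\vartheta$ is linear.

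Write $\p\,\delta\bar w=H\,\delta\bar w$, where $H$ is a matrix differential operator in $\bar\p$ over $\cB$. Integration by parts gives
\[
\p(\bar\vartheta_\al\,\delta\bar w^\al)=(\p\bar\vartheta+H^\dagger\bar\vartheta)_\al\,\delta\bar w^\al+\bar\p\omega ,
\]
where the coefficients of the form $\omega$ are linear. On the other hand, the identity $\p\hO(\bar\psi,C)=\bar\p\hO(\psi,C)$ shows that the left-hand side equals $\bar\p\bigl(\delta\hO(\psi,C)-\p\bar\beta\bigr)$. Therefore
\begin{equation}\label{adj}
\p\bar\vartheta=-H^\dagger\bar\vartheta,\qquad \delta\hO(\psi,C)=\omega+\p\bar\beta .
\end{equation}
By the first equation, $\p$ preserves linearity. By the second, $\vartheta$ is obtained by expanding $\omega$ in the basis $\delta w^{\al,s}$ and integrating by parts with respect to $\p$. This proves the claim.

\emph{Step 3: the Hamiltonian operators.} Since $\hP_a$ has coefficients in $\cB$, the element $D_{C_a}w=\hP_a\vartheta$ is linear. By the chain rule so is $D_{C_a}\bar w$. Thus $D_{C_a}\bar w=\mathcal Q_a\bar\vartheta$ for a differential operator $\mathcal Q_a$ in $\bar\p$ whose coefficients lie in $\cB$ and do not depend on $C$.

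Let $\mathcal Q'_a$ be the deformed Hamiltonian operator attached to $\bar\psi$. By \eqref{char} for $\bar\psi$, the difference $\mathcal Q_a-\mathcal Q_a'$ annihilates $\bar\vartheta$ for all $C$. Now $\bar\vartheta_\al=\langle C,b_\al\rangle+O(\ve)$. If the difference were nonzero, its lowest coefficient in $\ve$ would be a nonzero operator over $\cJ$ annihilating all Legendre fields. But in the orthonormal frame its term $T\bar\p^N$ of highest order contributes $T(\bar\p U)^NC^{[N]}$, and no other term contains $C^{[N]}$. Lemma~\ref{lem:complete} with $\mathcal N=0$ gives $T=0$, a contradiction. So $\mathcal Q_a'=\mathcal Q_a$.
\end{proof}

\begin{prop}\label{prop:one}
For every Egorov datum, holomorphic or formal, $\Delta\cF^{\one}$ is polynomial for $\psi$.
\end{prop}

\begin{proof}
Let the datum be regular, and let $b$ be an invertible flat eigenvector of $V$. Then $(\Gamma,b)$ is a semisimple Frobenius manifold with flat unity, and $\Delta\cF^{\one}$ defines its topological deformation. For such a manifold, the series $\hO(\xi_{\al,p},\xi_{\beta,q})$ and the coefficients of $\hP_1$ are differential polynomials in $w$ by \cite{BPS1,BPS2}, and so are the coefficients of $\hP_2$ by \cite{LWZ}.

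For $g\ge1$ the coefficient of $\ve^{2g}$ in $\Phi^{-1}\hO(B,C)$ is a finite sum $\sum_{k,l}\langle B^{[k]},T_{kl}C^{[l]}\rangle$, where the matrices $T_{kl}$ over $\cJ$ do not depend on $B,C$. Apply Lemma~\ref{lem:complete} with $\mathcal N=\cA$, first in $B$ and then in $C$. It shows that the entries of $T_{kl}$ lie in $\cA$. Thus $\Delta\cF^{\one}$ is polynomial for $b$, and by Proposition~\ref{prop:transfer} it is polynomial for $\psi$.

Now take any datum. In each positive order in $\ve$, the series $\Phi^{-1}\hO(B,C)$ and the images under $\Phi^{-1}$ of the coefficients of $\hP_a$ are universal expressions with values in $\cJ$. In each of them, consider the sum of the monomials that contain a negative power of some $u_{i,x}$. This sum is a universal expression that vanishes for regular data. By Lemma~\ref{lem:univ} it vanishes always.
\end{proof}

We turn to the central invariants, which are defined where the $u_i$ are distinct. Suppose that a deformation of $(\cP_1,\cP_2)$ has no terms of order $\ve$, and let $A_a^{ij}$ be the coefficients of $\ve^2\p_x^3$ in canonical coordinates. Then the central invariants are $\frac13\psi_i^4(A_2^{ii}-u_iA_1^{ii})$ \cite{LZ,DLZ}.

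\begin{lem}\label{lem:ci}
Suppose that a deformation is obtained from $(\cP_1,\cP_2)$, modulo $\ve^3$, by a transformation $u_i\mapsto u_i+\ve^2\zeta^i$ with
\[
\zeta^i=\frac{c_i(u_i)}{\psi_i^2}\,\frac{u_i^{(3)}}{u_{i,x}}+\text{a function of }u,u_x,u_{xx}.
\]
Then its central invariants are $c_i(u_i)$.
\end{lem}

\begin{proof}
Let $\ell$ be the linearization of $\zeta$, and let $\cP=\cP_2-\lm\cP_1$. Up to an operator of order one, the term of order $\ve^2$ of the transformed pencil is $\ell\cP-(\ell\cP)^\dagger$. For $j\ne i$ the operator $\ell^{ij}\cP^{ji}$ has order at most two. Moreover
\[
\cP^{ii}=g\p_x+\tfrac12g_x,\qquad \ell^{ii}=a\p_x^3+b\p_x^2+\cdots,\qquad g=\frac{u_i-\lm}{\psi_i^2},\quad a=\frac{c_i}{\psi_i^2u_{i,x}} .
\]
Hence $A_2^{ii}-\lm A_1^{ii}=3ag_x+(2b-4a_x)g$. At $\lm=u_i$ this equals $3c_i\psi_i^{-4}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a generalized Frobenius manifold, and let $u^0\in M$ be a point at which the Frobenius algebra is semisimple. Near $u^0$, the flows $\p w/\p t^I$, the two-point functions $\hO_{I,J}$ and the Hamiltonian operators of the topological deformation of the Principal Hierarchy are differential polynomials in $w$ with holomorphic coefficients. In particular,
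\[
\hP_a=\sum_{g\ge0}\ve^{2g}\sum_{k=0}^{2g+1}P_{a;g,k}\,\p_x^{2g+1-k},\qquad a=1,2,
\]
where the entries of $P_{a;g,k}$ are differential polynomials of degree $k$. All central invariants of $(\hP_1,\hP_2)$ equal $\frac1{24}$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:graph} the topological deformation is defined by $\Delta\cF^{\one}$, so polynomiality follows from Proposition~\ref{prop:one}. The form of $\hP_a$ follows from $\deg\cF_g=2g-2$. Finally, \eqref{F1} gives, for any $\bfm$,
\begin{equation}\label{top}
\p_xD_{b_\al}\cF_1^{\bfm}=\sum_j\frac{m_j}{24}\,\frac{b_{\al,j}}{\psi_j}\,\frac{u_j^{(3)}}{u_{j,x}}+\text{a function of }u,u_x,u_{xx}.
\end{equation}
Since $\p u_i/\p v^\al=b_{\al,i}/\psi_i$ and $\eta^{\al\beta}b_{\al,i}b_{\beta,j}=\delta_{ij}$, Lemma~\ref{lem:ci} applies with $c_i=m_i/24$.
\end{proof}

\section{Deformations with constant central invariants}

\begin{thm}\label{thm:m}
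For every Egorov datum and every $\bfm\in\bbC^n$, the series $\Delta\cF^{\bfm}$ is polynomial for $\psi$. The central invariants of the deformed operators are $m_1/24,\dots,m_n/24$.
\end{thm}

\begin{proof}
The second assertion follows from \eqref{top} and Lemma~\ref{lem:ci}. For the first, note that the coefficients whose vanishing expresses polynomiality are polynomials in $\bfm$. We may therefore assume that the $m_i$ are positive integers. Passing to Taylor series, we may also assume that the datum is formal.

\emph{Step 1: a datum of dimension $N=\sum m_i$.} Label the coordinates of $\bbC^N$ by the pairs $(i,a)$, $1\le a\le m_i$, and let $\mathfrak S=\prod_i\mathfrak S_{m_i}$ permute the second labels. Define $\iota\colon\bbC^n\to\bbC^N$ by $(\iota y)_{i,a}=y_i/\sqrt{m_i}$. It is an isometry onto the space of invariant vectors. The projections $\Pi_i=\sum_aE_{i,a}$ satisfy $\Pi_i\iota=\iota E_i$. Hence the series
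\[
R^\iota=\iota R\iota^T+1-\iota\iota^T
\]
satisfies \eqref{Ralg} and \eqref{Rdiff} with $E_j$ replaced by $\Pi_j$ and $U$ by $\sum u_i\Pi_i$.

By Lemma~\ref{lem:R}(b), $R^\iota(u^0)$ is the initial value of an $N$-dimensional formal solution $\tilde R$, centered at the point $u_{i,a}=u_i^0$. It defines a matrix $\tilde\Gamma$. For a Legendre field $B$, let $\tilde B$ be the Legendre field of $\tilde\Gamma$ for which $\tilde B^{[k]}$ takes the value $\iota B^{[k]}(u^0)$ at the center, for all $k$. By uniqueness, $\tilde R$ and $\tilde B$ are $\mathfrak S$-equivariant. The pair $(\tilde\Gamma,\tilde\psi)$ is an Egorov datum, and we mark its objects with a tilde.

\emph{Step 2: restriction to the diagonal.} Let $\pi\colon\tilde\cJ\to\cJ$ be the homomorphism $u_{i,a}^{(s)}\mapsto u_i^{(s)}$. It is $\mathfrak S$-invariant, and $\p_i\pi=\pi\sum_a\p_{i,a}$ on functions. The uniqueness of formal solutions of \eqref{Rdiff} and \eqref{Leg} gives
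\[
\pi\tilde R=R^\iota,\qquad \pi\tilde B^{[k]}=\iota B^{[k]} .
\]
It follows that $\pi D_{\tilde B}=D_B\pi$ and $\pi\tilde\Omega(\tilde B,\tilde C)=\Omega(B,C)$. Using \eqref{Qdef} we also get
\[
\pi\tilde Q_k=\iota Q_k,\qquad \pi\tilde q_k=\iota q_k,\qquad \pi\tilde\cE_{ab}=\iota\,\cE_{ab}\,\iota^T .
\]

Consider in the graph sum a vertex of genus $h$ and valence $r$ with index $(i,a)$. Its factor is homogeneous of degree $2-2h-r$ in the $\tilde q_{k,(i,a)}$, so restriction produces the multiplier $m_i^{h-1+r/2}$. The $r$ half-edges produce $m_i^{-r/2}$, and the sum over $a$ produces $m_i$. The total is $m_i^h$. Also $\sum_a\pi(\tilde R_1)_{(i,a)(i,a)}=(R_1)_{ii}$. Therefore, up to a constant,
\[
\pi\Delta\tilde\cF^{\one}=\Delta\cF^{\bfm},
\]
and $\pi$ maps the deformed two-point function of $\tilde B,\tilde C$ to $\hO(B,C)$.

\emph{Step 3: polynomiality.} Complete $\tilde b_1,\dots,\tilde b_n$ to a basis of flat fields by fields $\tilde b_\rho$, $\rho>n$, orthogonal to them. The $\tilde b_\rho$ span a representation of $\mathfrak S$ without nonzero invariant vectors. The corresponding coordinates $\tilde v^\rho$, chosen to vanish at the center, and the series $\tilde w^\rho$ transform in the dual representation. Averaging over $\mathfrak S$ gives
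\[
\pi\tilde v^\rho=\pi\tilde w^\rho=0,\qquad \pi\frac{\p\tilde w^\al}{\p\tilde v^{\rho,s}}=0\qquad(\al\le n<\rho),
\]
while $\pi\tilde v^\al=v^\al$ and $\pi\tilde w^\al=w^\al$. Thus $\pi\tilde\Phi=\Phi\pi$, and so $\pi\tilde\cB\subset\cB$.

For $\al,\beta\le n$ we have $\pi\tilde L^\al_\beta=L^\al_\beta$ and $\pi\tilde L^\al_\rho=0$, and \eqref{P12} gives $\pi\tilde\cP_a^{\al\beta}=\cP_a^{\al\beta}$. Hence $\hP_a$ is the image under $\pi$ of the upper left $n\times n$ block of $\tilde L\tilde\cP_a\tilde L^\dagger$. The theorem now follows from Proposition~\ref{prop:one} applied to $(\tilde\Gamma,\tilde\psi)$.
\end{proof}

For the rest of this section, $M$ is a generalized Frobenius manifold and the $u_i$ are distinct. By a \emph{deformation} we mean a bihamiltonian structure $\hP_a=\cP_a+O(\ve)$ whose coefficient of $\ve^k$ is polynomial and homogeneous of degree $k+1$, with $\deg\p_x=1$. We call it \emph{tau-symmetric} if there are homogeneous polynomial deformations $\hat D_I$ of $D_{\xi_I}$ and $\hO_{I,J}=\hO_{J,I}$ of $\Omega_{I,J}$, for $I,J\in\mathcal I$, such that the $\hat D_I$ preserve both $\hP_a$ and $\hat D_K\hO_{I,J}$ is symmetric in $I,J,K$. This property is invariant under Miura type transformations, and the deformations of Theorem~\ref{thm:m} have it.

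We use the following facts from the deformation theory of semisimple bihamiltonian structures \cite{LZ,DLZ}; see also \cite{CPS}.
\begin{enumerate}
\item[(D1)] Two deformations are related by a Miura type transformation if and only if they have the same central invariants.
\item[(D2)] No nonzero polynomial flow of degree at least two preserves both $\cP_1$ and $\cP_2$.
\item[(D3)] After a Miura type transformation, every deformation is obtained from $(\cP_1,\cP_2)$, modulo $\ve^3$, by $v\mapsto v+\ve^2\zeta$, where
\[
\zeta=\cP_1\frac{\delta S}{\delta v},\qquad S=-\sum_j\int c_j(u_j)\,u_{j,x}\log u_{j,x}\,dx
\]
for some functions $c_j$ of one variable.
\end{enumerate}

\begin{thm}\label{thm:class}
A deformation is tau-symmetric if and only if its central invariants $c_1,\dots,c_n$ are constant. In this case it is related by a Miura type transformation to the deformation defined by $\Delta\cF^{\bfm}$ with $m_i=24c_i$, and to no other member of this family.
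\end{thm}

\begin{proof}
By Theorem~\ref{thm:m} and (D1), we only have to show that a tau-symmetric deformation has constant central invariants. Bring it to the form (D3), and put $z_j=u_{j,xx}/u_{j,x}$. We have $\delta S/\delta u_j=c_jz_j+c_j'u_{j,x}$, so the $c_j$ are the central invariants by Lemma~\ref{lem:ci}.

Write $D_I=D_{\xi_I}$, $D_Iu_j=\beta_{I,j}u_{j,x}$, and abbreviate the index $(0,0)$ to $0$. By Lemma~\ref{lem:complete}, the values of $\beta_{I,j}$ and $\p_j\beta_{I,j}$ at a point can be prescribed arbitrarily by taking linear combinations over $I$. The functional $D_IS=\sum_j\int\beta_{I,j}\,\p_x(c_ju_{j,x})\,dx$ is polynomial. Hence so is the commutator of $D_I$ and $\zeta$, and the transformation in (D3) takes $D_I$ to a polynomial flow modulo $\ve^3$. By (D2) this flow is $\hat D_I$ modulo $\ve^3$.

Express $\hO_{I,J}$ in terms of $v$, and let $\omega_{I,J}$ be the coefficient of $\ve^2$. Then $D_K\omega_{I,J}$ is symmetric in $I,J,K$, and $\omega_{I,J}-\zeta(\Omega_{I,J})$ is a differential polynomial of degree two. We have $\zeta(\Omega_{0,J})=\langle\xi_J,\nabla_x\,\delta S/\delta v\rangle$ and $\nabla_x\xi_J=U_x\xi_J'$. Integration by parts therefore gives
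\[
\omega_{0,J}=\p_x\sum_jc_j\beta_{J,j}z_j+r_J,\qquad r_J\in\cA,\quad\deg r_J=2 .
\]

We claim that $r_J\in\p_x\cA$. Modulo $\p_x\cA$ we may write $r_J=\sum a_{jk}u_{j,x}u_{k,x}$ with $a_{jk}=a_{kj}$. Since $D_K\omega_{0,J}=\p_x\omega_{J,K}$, we have $D_Kr_J=\p_xh$ for some $h\in\cJ$ of degree two. Comparing the higher derivatives, we see that $h$ depends only on $u,u_x$ and that
\[
\frac{\p h}{\p u_{j,x}}=2\beta_{K,j}\sum_ka_{jk}u_{k,x}.
\]
Hence $a_{jk}(\beta_{K,j}-\beta_{K,k})=0$ for all $K$. So the matrix $(a_{jk})$ is diagonal, and $h=\sum_ja_{jj}\beta_{K,j}u_{j,x}^2$. The coefficient of $u_{j,x}^3$ in $D_Kr_J-\p_xh$ is $a_{jj}\,\p_j\beta_{K,j}$. Thus $a_{jj}=0$, which proves the claim.

It follows that $\omega_{0,J}=\p_x\sigma_J$ with $\sigma_J\in\cJ$ of degree one, and that
\[
\sigma_0=\sum_jc_jz_j+\sum_js_j(u)\,u_{j,x}
\]
for some functions $s_j$. The relation $D_J\omega_{0,0}=\p_x\omega_{0,J}$ gives $D_J\sigma_0=\p_x\sigma_J$. On the other hand, using $z_j=\p_x\log u_{j,x}$ and integrating by parts, we find modulo $\p_x\cJ$
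\[
D_J\sigma_0\equiv-\sum_jc_j'\,u_{j,x}\,\p_x\beta_{J,j}+\sum_{j,k}(\p_ks_j-\p_js_k)\,\beta_{J,k}\,u_{j,x}u_{k,x}.
\]
A quadratic form in $u_x$ is a total derivative only if it is zero. The coefficient of $u_{j,x}^2$ gives $c_j'\,\p_j\beta_{J,j}=0$ for all $J$, and therefore $c_j'=0$.
\end{proof}

\begin{cor}\label{cor}
A deformation is related to the topological one by a Miura type transformation if and only if all its central invariants equal $\frac1{24}$. The transformation takes every flow that preserves the deformation and has leading term $D_{\xi_I}$ to the flow $\p/\p t^I$ of the topological deformation.
\end{cor}

\begin{proof}
This follows from Theorem~\ref{thm:main}, (D1) and (D2).
\end{proof}

\section{Two examples}

\begin{ex}
Take the one-dimensional manifold with potential $F=v^4/12$, which is related in \cite{LQZ,LQWZ} to the Volterra and $q$-deformed KdV hierarchies. Here $u=v^2$, $\psi=1/(2v)$ and $R=1$. Up to a constant, \eqref{F1} and \eqref{Fg} give
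\[
\cF_1=\frac1{24}\log v_x+\frac1{12}\log v,\qquad
\cF_2=-\frac{Q_4}{1152\,Q_1^3}+\frac{29\,Q_2Q_3}{5760\,Q_1^4}-\frac{7\,Q_2^3}{1440\,Q_1^5}.
\]
The term of $\cF_2$ containing $v^{(4)}$ is $vv^{(4)}/(576v_x^2)$. When $v_x=1$ and the higher derivatives vanish, \eqref{Qdef} gives
\[
Q_1=\frac1{4v^2},\quad Q_2=-\frac3{8v^4},\quad Q_3=\frac{15}{16v^6},\quad Q_4=-\frac{105}{32v^8},
\]
and so $\cF_2=-1/(120v^2)$. These values agree with those found in \cite[Sect.\,11]{LQZ} by solving the loop equation directly.
\end{ex}

\begin{ex}
The rational reduction of type $(k,1)$ of the 2D Toda hierarchy has the Lax operator
\[
(1-a_0\Lambda^{-1})^{-1}(\Lambda^k+a_1\Lambda^{k-1}+\dots+a_k),\qquad\Lambda=e^{\ve\p_x}.
\]
For $k=1$ it is the Ablowitz--Ladik hierarchy. Qu and Zhao \cite{QZ} constructed its bihamiltonian structure and the semisimple generalized Frobenius manifold $\mathcal M_{(k,1)}$ of its hydrodynamic limit. They showed that the dispersionless flows belong to the Principal Hierarchy of this manifold. Liu, Qu and Wu \cite{LQWu} proved that all central invariants equal $\frac1{24}$, and suggested that the hierarchy is a part of the topological deformation for $\mathcal M_{(k,1)}$. By Corollary~\ref{cor} this is true for every $k$, up to a Miura type transformation.
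\end{ex}

\section{Conclusion}

We have shown that the topological deformation of a semisimple generalized Frobenius manifold is polynomial, and that it is the member $\bfm=\one$ of an explicit family representing all tau-symmetric bihamiltonian deformations. The construction of this family uses only an Egorov datum. It therefore applies to every semisimple bihamiltonian structure of hydrodynamic type whose first metric has symmetric rotation coefficients in canonical coordinates.

Our results concern semisimple points only, and the Miura type transformation in Corollary~\ref{cor} is not given explicitly. When the $m_i$ are unequal, we obtained $\Delta\cF^{\bfm}$ by restriction from a higher dimension. It would be interesting to characterize it by an analogue of the loop equation on $M$ itself.

\begin{thebibliography}{99}
\small

\bibitem{BPS1} A. Buryak, H. Posthuma, S. Shadrin, A polynomial bracket for the Dubrovin--Zhang hierarchies, J. Differential Geom. 92 (2012), 153--185.

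\bibitem{BPS2} A. Buryak, H. Posthuma, S. Shadrin, On deformations of quasi-Miura transformations and the Dubrovin--Zhang bracket, J. Geom. Phys. 62 (2012), 1639--1651.

\bibitem{CPS} G. Carlet, H. Posthuma, S. Shadrin, Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed, J. Differential Geom. 108 (2018), 63--89.

\bibitem{CDG} G. Cotti, B. Dubrovin, D. Guzzetti, Local moduli of semisimple Frobenius coalescent structures, SIGMA 16 (2020), 040.

\bibitem{Du} B. Dubrovin, Geometry of 2D topological field theories, in: Integrable Systems and Quantum Groups, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{DLZ} B. Dubrovin, S.-Q. Liu, Y. Zhang, On Hamiltonian perturbations of hyperbolic systems of conservation laws I: quasi-triviality of bi-Hamiltonian perturbations, Comm. Pure Appl. Math. 59 (2006), 559--615.

\bibitem{DLZ2} B. Dubrovin, S.-Q. Liu, Y. Zhang, Bihamiltonian cohomologies and integrable hierarchies II: the tau structures, Commun. Math. Phys. 361 (2018), 467--524.

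\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{Gi1} A. Givental, Semisimple Frobenius structures at higher genus, Int. Math. Res. Not. 2001, 1265--1286.

\bibitem{Gi2} A. Givental, Gromov--Witten invariants and quantization of quadratic Hamiltonians, Mosc. Math. J. 1 (2001), 551--568.

\bibitem{LQWu} K. Liu, H. Qu, C.-Z. Wu, Central invariants for certain lattice hierarchies via generating kernels of bihamiltonian structures, arXiv:2611.39415.

\bibitem{LQWZ} S.-Q. Liu, H. Qu, Y. Wang, Y. Zhang, Solutions of the loop equations of a class of generalized Frobenius manifolds, arXiv:2402.00373.

\bibitem{LQZ} S.-Q. Liu, H. Qu, Y. Zhang, Generalized Frobenius manifolds with non-flat unity and integrable hierarchies, Commun. Math. Phys. 406 (2025); arXiv:2209.00483.

\bibitem{LQZ2} S.-Q. Liu, H. Qu, Y. Zhang, Legendre transformations of a class of generalized Frobenius manifolds and the associated integrable hierarchies, arXiv:2411.15496.

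\bibitem{LRZ} S.-Q. Liu, Y. Ruan, Y. Zhang, BCFG Drinfeld--Sokolov hierarchies and FJRW-theory, Invent. Math. 201 (2015), 711--772.

\bibitem{LWZAL} S.-Q. Liu, Y. Wang, Y. Zhang, The extended Ablowitz--Ladik hierarchy and a generalized Frobenius manifold, preprint, 2024.

\bibitem{LWZ} S.-Q. Liu, Z. Wang, Y. Zhang, Linearization of Virasoro symmetries associated with semisimple Frobenius manifolds, arXiv:2109.01846.

\bibitem{LWZ3} S.-Q. Liu, Z. Wang, Y. Zhang, Variational bihamiltonian cohomologies and integrable hierarchies III: linear reciprocal transformations, arXiv:2305.10851.

\bibitem{LZ} S.-Q. Liu, Y. Zhang, Deformations of semisimple bihamiltonian structures of hydrodynamic type, J. Geom. Phys. 54 (2005), 427--453.

\bibitem{LZZ} S.-Q. Liu, Y. Zhang, T. Zhong, Finite group reduction of the DR/DZ hierarchies, arXiv:2607.16607.

\bibitem{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, Relations on $\overline{\mathcal M}_{g,n}$ via 3-spin structures, J. Amer. Math. Soc. 28 (2015), 279--309.

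\bibitem{QZ} H. Qu, Q. Zhao, Bihamiltonian structure of the $(n,1)$-type rational reductions of the 2D-Toda hierarchy, arXiv:2606.23167.

\bibitem{SS} I. A. B. Strachan, R. Stedman, Generalized Legendre transformations and symmetries of the WDVV equations, J. Phys. A 50 (2017), 095202.

\bibitem{Ya} D. Yang, Analytic theory of Legendre-type transformations for a Frobenius manifold, arXiv:2311.04200.

\bibitem{Zh} Y. Zhang, Deformations of the bihamiltonian structures on the loop space of Frobenius manifolds, J. Nonlinear Math. Phys. 9, suppl.\ 1 (2002), 243--257.

\end{thebibliography}

\end{document}
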